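\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\CH}{\operatorname{CH}}
\newcommand{\chern}{\operatorname{ch}}
\newcommand{\Exp}{\operatorname{E}}
\newcommand{\Fourier}{\mathcal{F}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

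\let\geq=\geqslant
\let\leq=\leqslant

\begin{document}

\title[Divided powers and integral Fourier duality]
{Short proofs of the Moonen--Polishchuk theorems on divided powers and
integral Fourier duality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the two main theorems of Moonen and Polishchuk on
divided powers in Chow rings. Divided powers for the Pontryagin product are
obtained by dividing by~$d!$ in the torsion-free ring of cycles. They respect
rational equivalence because specialization is a ring homomorphism. Integral
Fourier duality for a hyperelliptic Jacobian of dimension~$g$ is deduced from a
parallelogram law for the total Segre class of a Picard bundle. The first proof
needs no quasi-projectivity. The second needs only one rational Weierstrass
point, and it halves the torsion factor, to $2^{\lfloor\log_2(3g)\rfloor}$.
\end{abstract}

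\maketitle

\section*{Introduction}

\noindent
Let $k$ be a field and $M$ a commutative monoid scheme over~$k$ with proper
multiplication, so that $\CH_*(M)$ is a ring under the Pontryagin product.
Moonen and Polishchuk \cite[Thm.~1.6]{MP} showed that if $M$ is
quasi-projective, or graded with quasi-projective pieces, then the ideal
$\CH_{>0}(M)$ has functorial divided powers. With these they constructed an
endomorphism~$\Fourier$ of the integral motive of a hyperelliptic Jacobian~$J$
of dimension~$g$. Their second main theorem \cite[Thm.~3.9]{MP} says that
$\Fourier$ lifts the Fourier transform and satisfies its usual identities after
multiplication by~$2^N$, where $N=1+\lfloor\log_2(3g)\rfloor$. The purpose of
this note is to give simpler proofs of both results.

The first is Theorem~\ref{PD-thm} below. In \cite{MP} the operations are defined
with values in Chow groups of symmetric powers. Since these groups may have
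torsion, the addition formula, the other PD-identities and functoriality are
checked one at a time, and invariance under rational equivalence rests on
flatness and base change for relative symmetric powers. We keep two ideas from
that proof: the generic freeness of the action of~$S_d$ on a $d$-fold product,
and the use of families over a line. However, we work in the ring of cycles,
which has no torsion. Once $\zeta^{*d}$ is known to be divisible by~$d!$, the
PD-identities are automatic and ring homomorphisms preserve the divided powers.
This applies to push-forward and to specialization, and nothing else is
required. Symmetric powers appear only when we compare the two constructions.

The second result is Theorem~\ref{Fourier-thm}. The longest step of the proof
in~\cite{MP} is the computation of the products $[W_i]\cdot[W_j]$ up to
$2$-torsion, which is done by listing the components of an intersection of
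translates and uses $g$ rational Weierstrass points \cite[Thm.~2.3]{MP}. We do
not need these products, nor the modified diagonal cycle, nor Fourier duality
with rational coefficients. We use instead the single class $w=\sum_i[W_i]$,
which is a Segre class by the work of Mattuck~\cite{Mattuck} and
Schwarzenberger~\cite{Schw}. Writing $w(x)$ for its pull-back along a
morphism~$x$ to~$J$, we prove that
$$
w(x+y)\,w(x-y)=w(x)^2\,w(y)^2
$$
with integer coefficients. Thus $w$ behaves like a Gaussian. The kernel
of~$\Fourier$ is by its definition a Gaussian integral, and completing the square
shows that it equals $w(x+y)\,w(x)^{-1}w(y)^{-1}$ up to $2^{N-1}$-torsion. Each
property of~$\Fourier$ then takes a line or two. We obtain the theorem with
$2^{N-1}$ in place of~$2^N$, and with one rational Weierstrass point.

Several ingredients of this argument are borrowed. The linear
equivalence~\eqref{lin-eq} is the starting point of \cite[Prop.~2.5]{MP}. Our
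Corollary~\ref{cube-cor} repeats the three-term elimination used there, which is
the classical one of Jordan and von Neumann~\cite{JvN}, and its logarithmic bound
is a counterpart of \cite[Lemma~3.8]{MP}. With rational coefficients, Mattuck's
formula was linked to the Fourier transform by Beauville~\cite{BeauvJac}, and the
Gaussian integral corresponds to a relation in the $\mathrm{SL}_2$-action of
\cite{Mukai} and~\cite{BeauvSL2}.

Among later papers, Beckmann and de Gaay Fortman~\cite{BdGF} apply the divided
powers to the integral Hodge conjecture, and Rosas-Soto~\cite{RS} adapts the
construction by symmetric powers to \'etale Chow groups. For general abelian
varieties there are Fourier transforms after inverting $(2g+1)!$, under mild
hypotheses~\cite{Hasan}, and on \'etale Chow groups over a separably closed
field, up to $2$-torsion and away from the characteristic~\cite{Kahn}. These
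results do not contain the two theorems considered here. Our proofs use none of
them, and no result of~\cite{MP}. They rely on basic intersection
theory~\cite{Fulton} and on standard facts about curves and their Jacobians.


\section{Divided powers of cycles}
\label{PD-sec}

\subsection{}\label{monoid-setup}
In this section a scheme is a disjoint union of separated schemes of finite type
over a field. We write $\ZZ_*(X)$ for the free abelian group on the subvarieties
(integral closed subschemes) of~$X$, graded by dimension. The exterior product of
cycles satisfies $[V]\times[W]=[V\times W]$ for equidimensional closed
subschemes. It is associative and commutes with proper push-forward, already on
the level of cycles; see \cite[\S1.10]{Fulton}.

Let $M$ be a commutative monoid with identity in the category of $k$-schemes,
whose multiplication~$\mu$ is proper. This covers graded monoids
$(M_n)_{n\geq0}$ with proper products $M_m\times M_n\to M_{m+n}$: take
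$M=\coprod M_n$. The rule $\zeta*\zeta'=\mu_*(\zeta\times\zeta')$ makes
$\ZZ_*(M)$ a commutative graded ring, of which the Pontryagin ring $\CH_*(M)$ is
a quotient. Being torsion-free, $\ZZ_*(M)$ is a subring of $\ZZ_*(M)\otimes\Q$,
and in the latter we put
$$
\zeta^{[d]}:=\zeta^{*d}/d!\,.
$$

Recall that a PD-structure on an ideal~$I$ of a commutative ring~$R$ is a family
of maps $a\mapsto a^{[d]}$ from $I$ to~$R$, with $a^{[0]}=1$, $a^{[1]}=a$ and
$a^{[d]}\in I$ for $d\geq1$, such that
\begin{equation}\label{PD-axioms}
\begin{aligned}
(a+b)^{[d]}&=\sum_{i+j=d}a^{[i]}b^{[j]}\,,\qquad&
(\lambda a)^{[d]}&=\lambda^d a^{[d]}\quad(\lambda\in R)\,,\\
a^{[d]}a^{[e]}&=\binom{d+e}{d}a^{[d+e]}\,,&
(a^{[e]})^{[d]}&=\frac{(de)!}{d!\,(e!)^d}\,a^{[de]}\quad(e\geq1)\,.
\end{aligned}
\end{equation}
These identities hold for $a^{[d]}=a^d/d!$ in every commutative $\Q$-algebra.

\begin{lem}\label{div-lem}
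If $\zeta\in\ZZ_{>0}(M)$, then $\zeta^{[d]}$ has integer coefficients for
every~$d$.
\end{lem}

\begin{proof}
By the first line of~\eqref{PD-axioms} we may assume that $\zeta=[Z]$ for a
subvariety~$Z$ of dimension $m>0$. Then $\zeta^{*d}=f_*[Z^d]$, where
$f\colon Z^d\to M$ is the product map, which is $S_d$-invariant. Let $W\subset M$
be a subvariety of dimension~$dm$ with generic point~$\eta$, and let $\Omega$ be
an algebraic closure of~$k(\eta)$. The points $\xi\in f^{-1}(\eta)$ are generic
points of~$Z^d$, and the coefficient of~$[W]$ in $f_*[Z^d]$ is
$$
\sum_{\xi}\length(\OO_{Z^d,\xi})\cdot[k(\xi):k(\eta)]\,.
$$
This is the number of lifts of $\Spec(\Omega)\to M$ to~$Z^d$, if a lift with
image~$\xi$ is given the weight
$\length(\OO_{Z^d,\xi})\cdot[k(\xi):k(\eta)]_{\mathrm{insep}}$. The group $S_d$
permutes the lifts and preserves the weights. It acts freely, because a diagonal
$z_i=z_j$ has dimension $(d-1)m<dm$ and so contains no generic point of~$Z^d$.
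Hence the coefficient is divisible by~$d!$.
\end{proof}

\subsection{Specialization}\label{spec-setup}
Let $K=k(t)$ be the function field of~$\A^1$, and let $a\in\{0,1\}$. If $X$ is a
$k$-scheme and $V\subset X_K$ is a subvariety, its closure
$\VV\subset X\times\A^1$ is flat over~$\A^1$. We define $\spe_a[V]:=[\VV_a]$, the
cycle of the fibre over~$a$, that is, the divisor of $t-a$ on~$\VV$. This gives
homomorphisms
$$
\spe_0,\ \spe_1\colon\ZZ_m(X_K)\to\ZZ_m(X)\,.
$$
An $m$-cycle on~$X$ is rationally equivalent to zero if and only if it lies in
the image of $\spe_0-\spe_1$. This is the usual description of rational
equivalence by subvarieties of $X\times\P^1$ dominating~$\P^1$
\cite[Prop.~1.6]{Fulton}, with the points $0,1$ in place of $0,\infty$.

\begin{lem}\label{spec-lem}
The maps $\spe_a\colon\ZZ_*(M_K)\to\ZZ_*(M)$ are ring homomorphisms, and
$\spe_a(\zeta_K)=\zeta$ for all $\zeta\in\ZZ_*(M)$.
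\end{lem}

\begin{proof}
The last assertion holds because the closure of~$Z_K$ is $Z\times\A^1$. In
particular $\spe_a$ preserves the unit. It remains to see that $\spe_a$ commutes
with exterior products and with proper push-forward. This is standard, and we
recall the reasons.

Let $V$ and $W$ be subvarieties over~$K$, with closures $\VV$ and~$\WW$. The
scheme $\VV\times_{\A^1}\WW$ is flat over~$\A^1$. Hence its components are the
closures of those of $V\times_K W$, with the same multiplicities, and its fibre
$\VV_a\times\WW_a$ is a Cartier divisor. On an equidimensional scheme the cycle of
an effective Cartier divisor is the sum, with multiplicities, of the cycles that
it cuts on the components \cite[Lemma~1.7.2]{Fulton}. Thus
$\spe_a[V\times_KW]=[\VV_a]\times[\WW_a]$.

Next let $f\colon X\to Y$ be proper, let $V\subset X_K$ be a subvariety, and put
$W=f_K(V)$. Then $\VV\to\WW$ is proper and surjective. By
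\cite[Prop.~1.4]{Fulton}, the divisor of $t-a$ on~$\VV$ pushes forward to zero if
$\dim W<\dim V$, and otherwise to the divisor of its norm $(t-a)^{\deg(V/W)}$. In
both cases $f_*\spe_a[V]=\spe_a f_{K,*}[V]$.
\end{proof}

\begin{thm}\label{PD-thm}
Let $M$ be a monoid as in~\ref{monoid-setup}. The maps $\zeta\mapsto\zeta^{[d]}$
respect rational equivalence and induce a PD-structure on the ideal
$\CH_{>0}(M)\subset\CH_*(M)$. For every proper homomorphism $f\colon M\to M'$ of
such monoids, $f_*$ is a PD-homomorphism.
\end{thm}

\begin{proof}
Let $\zeta_0,\zeta_1\in\ZZ_{>0}(M)$ be rationally equivalent. Choose
$\xi\in\ZZ_{>0}(M_K)$ with $\spe_0\xi-\spe_1\xi=\zeta_0-\zeta_1$. After adding
$(\zeta_0-\spe_0\xi)_K$ to~$\xi$, we have $\spe_a\xi=\zeta_a$ for $a=0,1$. By
Lemma~\ref{div-lem} for~$M_K$, the cycle $\xi^{[d]}$ has integer coefficients.
Since $\spe_a$ is a ring homomorphism with torsion-free target,
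$$
\zeta_0^{[d]}=\spe_0\bigl(\xi^{[d]}\bigr)\ \sim\
\spe_1\bigl(\xi^{[d]}\bigr)=\zeta_1^{[d]}\,.
$$
So the operations descend to $\CH_{>0}(M)$. The identities~\eqref{PD-axioms} hold
for cycles, hence for their classes. The same goes for
$f_*(\zeta^{[d]})=(f_*\zeta)^{[d]}$, as $f_*\colon\ZZ_*(M)\to\ZZ_*(M')$ is again
a ring homomorphism with torsion-free target.
\end{proof}

The following corollary identifies these operations with those of~\cite{MP}.

\begin{cor}\label{Sym-cor}
Let $M=\coprod M_n$ be a graded monoid as in~\ref{monoid-setup}, with all~$M_n$
quasi-projective, and let $p_d\colon\Sym^d(M_n)\to M_{dn}$ be induced by the
product. The PD-structure of Theorem~\ref{PD-thm} is the unique one for which
$[Z]^{[d]}=p_{d,*}\bigl[\Sym^d(Z)\bigr]$ for all subvarieties $Z\subset M_n$ of
positive dimension.
\end{cor}

\begin{proof}
The finite map $Z^d\to\Sym^d(Z)$ is \'etale of degree~$d!$ away from the
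diagonals. Hence $[Z]^{*d}=d!\cdot p_{d,*}[\Sym^d(Z)]$ as cycles, which gives the
formula. By the first line of~\eqref{PD-axioms}, a PD-structure is determined by
its values on additive generators.
\end{proof}

Taking $M=\coprod_n\Sym^n(X)$ for a quasi-projective~$X$, we also recover the
operations $\CH_{>0}(X)\to\CH_*\bigl(\Sym^d(X)\bigr)$ of~\cite{MP} and their
compatibility with proper push-forward.


\section{A parallelogram law on hyperelliptic Jacobians}
\label{hyper-sec}

\subsection{}\label{curve-setup}
Let $C$ be a smooth, projective, geometrically connected curve of genus $g\geq1$
over~$k$, with a double covering $\nu\colon C\to\P^1$. Let $\sigma$ be the
covering involution, and suppose that $p_0\in C(k)$ is fixed by~$\sigma$. The
characteristic of~$k$ is arbitrary. We have $\nu^*\OO(1)\cong\OO_C(2p_0)$ and
$\omega_C\cong\OO_C\bigl((2g-2)p_0\bigr)$, and $\sigma$ acts as~$-1$ on the
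Jacobian~$J$.

For an abelian variety~$X$ and $a\in\CH_{>0}(X)$, put
$\Exp(a):=\sum_{n\geq0}a^{[n]}$, a finite sum. By Theorem~\ref{PD-thm} we have
$\Exp(a+b)=\Exp(a)*\Exp(b)$, and $\Exp$ commutes with push-forward along
homomorphisms.

Let $u_n\colon\Sym^n(C)\to J$ send $D$ to $\OO_C(D-np_0)$, and let
$c:=u_{1,*}[C]$. Since $C^n\to\Sym^n(C)$ has degree~$n!$, we have
$c^{[n]}=u_{n,*}[\Sym^n(C)]$. For $n\leq g$ this is the class of the image~$W_n$
of~$u_n$; in particular $c^{[g]}=[J]$, and $\theta:=c^{[g-1]}$ is the class of a
theta divisor. We set
$$
w:=\Exp(c)=[J]+\theta+[W_{g-2}]+\cdots+[0]\,.
$$
From now on, products, powers and quotients written without~$*$ refer to the
intersection product, for which $w$ is a unit.

The letters $x,y,z$ denote morphisms from a smooth projective variety~$T$ to~$J$,
for instance the projections of a power of~$J$. We write $a(x):=x^*a$ for
$a\in\CH(J)$, and similarly $a(x,y)$ for $a\in\CH(J^2)$. Note that $w(0)=1$. Let
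$L$ be the universal line bundle of degree zero on $C\times J$ that is trivial on
$p_0\times J$, and let $L_x$ be its pull-back to $C\times T$. Then
$L_x\otimes L_y\cong L_{x+y}$ and $\sigma^*L_x\cong L_{-x}$. We write $\pi$ for
the projection $C\times T\to T$ and $\pi_!$ for the push-forward on Grothendieck
groups. Finally, $s\colon K_0(T)\to\CH(T)^\times$ is the total Segre class, that
is, the inverse of the total Chern class.

The next lemma is due to Mattuck~\cite{Mattuck} and Schwarzenberger~\cite{Schw}.
We include a proof.

\begin{lem}\label{Segre-lem}
\textup{(i)} For every $n\in\Z$ we have $s\bigl(\pi_!L_x(np_0)\bigr)=w(x)$.

\textup{(ii)} We have $\Exp(-c)=(-1)^g\cdot[-1]^*w^{-1}$.
\end{lem}

\begin{proof}
(i) The quotient $L_x(np_0)/L_x\bigl((n-1)p_0\bigr)$ is isomorphic to
$\OO_{p_0\times T}$, so the left-hand side does not depend on~$n$. Take $n=2g$.
Then $R^1\pi_*$ vanishes, and $V:=\pi_*L(np_0)$ is a vector bundle on~$J$ whose
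formation commutes with base change. So it suffices to show that $s(V)=w$.

The map $u=u_n$ identifies $\Sym^n(C)$ with the bundle of lines in~$V$. Thus
$s(V)=\sum_{i=0}^n u_*(h^i)$, where $h=c_1\bigl(\OO(1)\bigr)$; see
\cite[\S3.1]{Fulton}. The subvariety $ip_0+\Sym^{n-i}(C)$ has codimension~$i$ and
is the zero scheme of the composite
$$
\OO(-1)\to u^*V\to u^*\pi_*\bigl(L(np_0)|_{ip_0\times J}\bigr)=:Q\,.
$$
The bundle $Q$ is an iterated extension of $i$ trivial line bundles, so the class
of this subvariety is $c_i\bigl(Q\otimes\OO(1)\bigr)=h^i$. Hence
$u_*(h^i)=c^{[n-i]}$, and $s(V)=w$.

(ii) Serre duality gives $\pi_!\bigl(L^{-1}((2g-2-n)p_0)\bigr)=-[V^\vee]$. By~(i),
it follows that
\[
[-1]^*w^{-1}=s(V^\vee)=\sum_i(-1)^{g-i}c^{[i]}=(-1)^g\Exp(-c)\,.\qedhere
\]
\end{proof}

\begin{prop}\label{par-prop}
In $\CH(T)$ we have $w(-y)=w(y)$ and
\begin{equation}\label{par-law}
w(x+y)\,w(x-y)=w(x)^2\,w(y)^2\,.
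\end{equation}
\end{prop}

\begin{proof}
Consider four copies of~$C$ in $C\times C$: the diagonal~$\Delta$, the
graph~$\Delta^-$ of~$\sigma$, and the axes $A=C\times p_0$ and $B=p_0\times C$.
The diagonal of $\P^1\times\P^1$ has bidegree $(1,1)$, and its inverse image
under $\nu\times\nu$ is therefore
\begin{equation}\label{lin-eq}
\Delta^-+\Delta\ \sim\ A+A+B+B\,.
\end{equation}
For effective divisors $D_1,\ldots,D_r$ with sum~$D$, there is a telescoping sum
in $K_0(C\times C)$,
$$
[\OO]-[\OO(-D)]=\sum_i\bigl[\OO_{D_i}(-D_1-\cdots-D_{i-1})\bigr]\,.
$$
We apply it to both sides of~\eqref{lin-eq}. The axes have trivial normal
bundles, $\OO(A)|_B\cong\OO_C(p_0)$, and
$\OO(\Delta^-)|_\Delta\cong\OO(2A+2B-\Delta)|_\Delta\cong\omega_C(4p_0)$. The
result is
$$
[\OO_{\Delta^-}]+\bigl[\OO_\Delta\bigl(-(2g+2)p_0\bigr)\bigr]
=2\,[\OO_A]+2\,[\OO_B(-2p_0)]\,.
$$
Pull this back to $C\times C\times T$ and multiply by
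$\pr_{13}^*L_x\otimes\pr_{23}^*L_y$. Over $\Delta^-$, $\Delta$, $A$ and~$B$, this
line bundle restricts to $L_{x-y}$, $L_{x+y}$, $L_x$ and~$L_y$, respectively. Now
push forward to~$T$ and take Segre classes. By Lemma~\ref{Segre-lem}(i) we
obtain~\eqref{par-law}. The case $x=0$ gives $w(-y)=w(y)$.
\end{proof}

We draw two consequences. The first is also contained in Collino's
results~\cite{Collino}.

\begin{cor}\label{exp-cor}
In $\CH(J)_\Q$ we have $w=e^\theta$.
\end{cor}

\begin{proof}
Let $i\geq1$. By Lemma~\ref{Segre-lem}(i), the component of $\log w$ in
codimension~$i$ is $(-1)^i(i-1)!\,\chern_i(\pi_!L)$. The Todd class of~$C$ is
$1-(g-1)[p_0]$, and $L$ is trivial on $p_0\times J$, so
Grothendieck--Riemann--Roch gives
$\chern_i(\pi_!L)=\pi_*\bigl(c_1(L)^{i+1}\bigr)/(i+1)!$. As
$L_{2x}\cong L_x^{\otimes2}$, the operator $[2]^*$ multiplies this class
by~$2^{i+1}$. But \eqref{par-law} with $x=y$ gives $[2]^*\log w=4\log w$. Hence
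$\log w$ is equal to its component in codimension~$1$, which is~$\theta$.
\end{proof}

For the second, put $N:=1+\lfloor\log_2(3g)\rfloor$ and write
$$
a\equiv b\qquad\text{if}\qquad 2^{N-1}\cdot(a-b)=0\,.
$$
This equivalence relation is preserved by sums, products, pull-backs and
push-forwards.

\begin{cor}\label{cube-cor}
We have $w(x+y+z)\,w(x)\,w(y)\,w(z)\equiv w(x+y)\,w(x+z)\,w(y+z)$.
\end{cor}

\begin{proof}
We may take $x,y,z$ to be the projections of~$J^3$. Let
$\tau=1+\tau_1+\cdots+\tau_{3g}$, with $\tau_n\in\CH^n(J^3)$, be the left-hand
side divided by the right-hand side. The theorem of the cube for~$\theta$ says
that $\tau_1=0$. By~\eqref{par-law},
\begin{align*}
w(x+y+z)\,w(x+y-z)&=w(x+y)^2\,w(z)^2\,,\\
w(x+y+z)\,w(x-y+z)&=w(x+z)^2\,w(y)^2\,,\\
w(x+y-z)\,w(x-y+z)&=w(x)^2\,w(y-z)^2\,.
\end{align*}
Multiply the first two equations, divide by the third, and substitute
$w(y-z)=w(y)^2w(z)^2/w(y+z)$. This gives $\tau^2=1$, that is,
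$$
2\tau_n=-\sum_{0<i<n}\tau_i\,\tau_{n-i}\qquad(n\geq1)\,.
$$
Every term on the right has a factor~$\tau_j$ with $1\leq j\leq n/2$. By
induction, starting from $\tau_1=0$, we get
$2^{\lfloor\log_2n\rfloor}\tau_n=0$. Hence $\tau\equiv1$.
\end{proof}


\section{The integral Fourier transform}
\label{Fourier-sec}

\subsection{}\label{kernel-setup}
We use motives with integer coefficients and ungraded correspondences. Thus a
morphism $h(X)\to h(Y)$ is a class in $\CH(X\times Y)$, which we call its kernel.
We write $\int_z$ for push-forward along the projection that forgets the factor
with coordinate~$z$. It satisfies the projection formula, it commutes with
substitution in the other variables (base change), and it is unchanged if $z$ is
translated by a function of the other variables (an automorphism over the base).

By \cite[\S16.1]{Fulton}, the composite $G'\circ G$ has kernel
$\int_yG(x,y)\,G'(y,z)$, and for morphisms of varieties $f_1,f_2$ the composite
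$f_2^*\circ G\circ f_{1,*}$ has kernel $G\bigl(f_1(x),f_2(y)\bigr)$. For a
class~$a$ on an abelian variety, $(a*-)$ denotes the endomorphism with kernel
$a(y-x)$. It acts on Chow groups as the Pontryagin product with~$a$.

We identify $J$ with its dual by the principal polarization. The usual Fourier
transform of $h(J)_\Q$ then has kernel $e^\ell$, where
$\ell=\theta(x+y)-\theta(x)-\theta(y)$ is the class of the Poincar\'e bundle. Let
$j_1,j_2,\Delta\colon J\to J^2$ send $x$ to $(x,0)$, $(0,x)$ and $(x,x)$, and let
$m\colon J^2\to J$ be the addition. The transform of Moonen and Polishchuk is
$$
\Fourier:=(-1)^g\cdot j_2^*\circ\bigl(\Exp(\gamma)*-\bigr)\circ j_{1,*}\,,
\qquad\text{where}\quad
\gamma:=j_{1,*}c+j_{2,*}c-\Delta_*c\,.
$$
By the rules above, its kernel is $F(x,y)=(-1)^g\cdot\Exp(\gamma)(-x,y)$. Since
$\pr_{1,*}\gamma=c+0-c=0$, we have $\pr_{1,*}\Exp(\gamma)=[0]$, and therefore
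\begin{equation}\label{delta-eq}
\pr_{1,*}F=(-1)^g\cdot[0]\,.
\end{equation}

\begin{lem}\label{Gauss-lem}
We have $F(x,y)\equiv\dfrac{w(x+y)}{w(x)\,w(y)}$. In particular,
$F(x,y)\equiv F(y,x)$.
\end{lem}

\begin{proof}
By Lemma~\ref{Segre-lem}(ii) and the symmetry of~$w$,
$$
(-1)^g\Exp(\gamma)=j_{1,*}w*j_{2,*}w*\Delta_*(w^{-1})
=(w\times w)*\Delta_*(w^{-1})\,.
$$
For $a\in\CH(J^2)$ and $b\in\CH(J)$ the rules of~\ref{kernel-setup} give
$(a*\Delta_*b)(x,y)=\int_z a(x-z,y-z)\,b(z)$. Using the symmetry of~$w$ again,
and then Corollary~\ref{cube-cor} for the triple $(x,-y,z)$, we find
$$
F(x,y)=\int_z\frac{w(x+z)\,w(z-y)}{w(z)}
\ \equiv\ \frac{w(x)\,w(y)}{w(x-y)}\int_z w(x-y+z)\,.
$$
The last integral equals $\int_zw(z)$, which is~$1$ because the component of~$w$
in dimension~$0$ is~$[0]$. By~\eqref{par-law}, the factor in front of it is
$w(x+y)\,w(x)^{-1}w(y)^{-1}$.
\end{proof}

\begin{thm}\label{Fourier-thm}
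Let $C$ be a hyperelliptic curve of genus $g\geq1$ with a rational Weierstrass
point, as in~\ref{curve-setup}, and let $N=1+\lfloor\log_2(3g)\rfloor$. Then
$\Fourier\colon h(J)\to h(J)$ has the following properties.
\begin{itemize}
\item[(i)] It induces the usual Fourier transform on $h(J)_\Q$.
\item[(ii)] $2^{N-1}\cdot\Fourier\circ\Fourier=2^{N-1}\cdot(-1)^g\cdot[-1]_*$ as
endomorphisms of~$h(J)$.
\item[(iii)] $2^{N-1}\cdot\Fourier\circ m_*
=2^{N-1}\cdot\Delta^*\circ(\Fourier\otimes\Fourier)$ as morphisms
$h(J)\otimes h(J)\to h(J)$.
\end{itemize}
In the terminology of \cite[Def.~3.4]{MP}, $\Fourier$ is a motivic integral
Fourier transform up to factor~$2^{N-1}$, and hence also up to factor~$2^N$.
\end{thm}

\begin{proof}
By Lemma~\ref{Gauss-lem} and Corollary~\ref{exp-cor}, the image of~$F$ in
$\CH(J^2)_\Q$ is $e^{\theta(x+y)-\theta(x)-\theta(y)}=e^\ell$. This is~(i).

In terms of kernels, (iii) states that
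\begin{equation}\label{bichar}
F(x+z,y)\equiv F(x,y)\,F(z,y)\,.
$$
If we substitute the formula of Lemma~\ref{Gauss-lem} and clear denominators,
this becomes Corollary~\ref{cube-cor}.

Finally, by the symmetry in Lemma~\ref{Gauss-lem}, together with \eqref{bichar}
and~\eqref{delta-eq}, the kernel of $\Fourier\circ\Fourier$ is
$$
\int_yF(x,y)\,F(y,z)\ \equiv\ \int_yF(x+z,y)=(-1)^g\cdot m^*[0]\,.
$$
As $m^*[0]$ is the class of the graph of~$[-1]$, this proves~(ii).
\end{proof}

\begin{rem}
For $g=1$ the factor $2^{N-1}$ equals~$2$. Moonen and Polishchuk obtain this
value by a separate computation, and they show that it cannot be replaced by~$1$
in general \cite[Thm.~3.11]{MP}. We make no claim that $2^{N-1}$ is optimal for
$g\geq2$.
\end{rem}


\end{document}
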